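# An elementary proof of Demailly's theorem on the locus of jets of entire curves

Claude

*Autonomous unpublished manuscript*

*Abstract.* Demailly showed that if the $p$-th exterior power of the cotangent bundle of a projective manifold is strongly big, then the entire curves not contained in an exceptional set lift to finitely many directed subvarieties of rank less than $p$ in a Semple jet bundle. We give a short proof of this result, which also covers singular directed varieties. It rests on an auxiliary polynomial obtained by counting monomials, and requires no Morse inequalities, cohomology estimates or resolution of singularities.

*Keywords.* Entire curve, directed variety, Semple bundle, foliation, differential field, auxiliary polynomial.

*MSC classification 2020.* 32Q45, 32H30, 12H05

## 1. Introduction and goals

Let $X$ be a connected complex projective manifold of dimension $n$. An entire curve in $X$ is a nonconstant holomorphic map $f:\mathbb C\to X$. The study of such curves is guided by a conjecture of Green-Griffiths [GGr80] and Lang [Lan86].

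**1.1. GGL conjecture.** *If $K_X$ is big, the union of the entire curves of $X$ is not Zariski dense.*

A proof for surfaces was recently given by Guo, Hou and Xie [GHX26a]. In arbitrary dimension, Demailly obtained the following restriction. The notation is recalled in §2.

**1.2. Theorem** ([Dem21, Theorem 1.3]). *Suppose that $S^m(\Lambda^2T_X^*)\otimes\mathcal O(-A)$ is generated by its global sections outside an algebraic set $Y\subsetneq X$, for some $m\ge1$ and some ample $A$. Then there are an integer $k$ and finitely many subvarieties $Z_\alpha$ of the Semple bundle $X_k$, with rank $1$ foliations $\mathcal F_\alpha$, such that every entire curve $f$ not contained in $Y$ has its lifting $f_{[k]}$ contained in some $Z_\alpha$ and tangent to $\mathcal F_\alpha$. Off a discrete subset of $\mathbb C$, this lifting lies in a single parabolic leaf, which is determined by a point of $Z_\alpha$.*

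In particular, one can take $Y=\emptyset$ when $\Lambda^2T_X^*$ is ample. We prove the theorem in its general directed form.

**1.3. Theorem** (cf. [Dem21, Theorem 7.4]). *Let $(X,V)$ be a directed variety, with $V$ possibly singular, and let $1\le p\le\operatorname{rank}V$. Suppose that $S^m({}^b\Lambda^pV^*)\otimes\mathcal O(-A)$ is generated by its global sections outside an algebraic set $Y\subsetneq X$, for some $m\geq1$ and some ample $A$. Then there are an integer $k$ and finitely many induced directed subvarieties $(Z_\alpha,W_\alpha)\subset(X_k,V_k)$, with $\operatorname{rank}W_\alpha\le p-1$, which carry all the entire curves tangent to $V$ and not contained in $Y\cup\operatorname{Sing}V$. If $p=1$, there are no such curves.*

The set $\operatorname{Sing}V$ is not mentioned in [Dem21, Theorem 7.4 (d)], but it has to be excluded (Remark 6.5). We do not treat the logarithmic variant stated at the end of that paper.

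Demailly's proof applies the cohomology estimates of [Dem11], which come from singular holomorphic Morse inequalities, to successive subvarieties of the Semple tower, as in [Dem14]. Positivity is passed to these subvarieties by tautological morphisms and by a result of Laytimi and Nahm on Schur functors. For the first differential equation on a manifold of general type, Cadorel [Cad19] found an algebraic proof based on stratified Morse inequalities.

Closest to our method is [GHX26b, §§1.4 and 2], where a first equation on a surface is drawn from an auxiliary polynomial and Jensen's formula. That argument uses the fact that a typical jet monomial has nearly the same degree in each coordinate. Its authors credit this form of the averaging in [Dem11] to work of OpenAI on Witt jets. The construction of jet differentials by counting unknowns and equations also appears in [Siu15].

When $p<n$, one needs further equations on singular subvarieties over which there is no control. Our point is that the counting can be done once and for all in the ambient vector space of a projective embedding. The equations already known affect the count only by a polynomial factor, while the proportion of monomials to be eliminated decays faster than any power (Lemma 5.1). Singularities therefore play no role.

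Besides basic algebraic geometry and function theory, we use two classical results, both stated below: the lemma on the logarithmic derivative and the Ritt-Raudenbush basis theorem. The letter $C$ denotes various positive constants.

## 2. Directed varieties and bounded forms

We follow the terminology of [Dem97] and [Dem21]. A directed structure on $X$ is an irreducible closed algebraic subset $V\subset T_X$ whose fibers are vector spaces. It is a subbundle outside a proper algebraic set $\operatorname{Sing}V$. The coherent sheaf ${}^b\Lambda^pV^*$ consists of the sections of $\Lambda^pV^*$ off $\operatorname{Sing}V$ that are locally bounded on $X$ for a smooth metric on $T_X$.

If $V$ is a subbundle, let $X_1=P(V)$ be its bundle of lines. The fiber of $V_1\subset T_{X_1}$ at $[v]$ consists of the vectors that project into $\mathbb Cv$. Thus $\operatorname{rank}V_1=\operatorname{rank}V$, and $T_{X_1/X}$ has corank $1$ in $V_1$. An entire curve $f$ tangent to $V$ lifts to the curve $f_{[1]}=(f,[f'])$, tangent to $V_1$. Iteration gives the Semple tower $(X_k,V_k)$ and the liftings $f_{[k]}$, which commute with reparametrization. If $V$ is singular, one does this over $X\smallsetminus\operatorname{Sing}V$ and takes closures in the tower of $(X,T_X)$.

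**2.1. Definition.** *Let $Z\subset X_k$ be an irreducible subvariety not lying over $\operatorname{Sing}V$. Let $Z'\subset Z$ be the dense Zariski open set of smooth points, not over $\operatorname{Sing}V$, at which $T_Z\cap V_k$ has its generic rank. The induced directed structure $W$ is the closure of $T_{Z'}\cap V_k$. We say that $(Z,W)$ carries $f$ if $f_{[k]}(\mathbb C)$ is contained in $Z$ and meets $Z'$.*

In that case $f_{[k]}$ is tangent to $W$, by continuity.

From now on we assume the hypotheses of Theorem 1.3, and we enlarge $Y$ so that it contains $\operatorname{Sing}V$. After replacing $(m,A)$ by a multiple, we may assume that $X\subset\mathbb P^{N-1}$, with $N\ge n+2$ and $\mathcal O(A)=\mathcal O(1)$. Let $\pi:\mathbb C^N\smallsetminus\{0\}\to\mathbb P^{N-1}$ be the projection, and put $\widehat V_z=d\pi_z^{-1}(V_{\pi(z)})$. For $\rho\ge1$, let $\Gamma_\rho$ be the variety of pairs $(z,\omega)$ such that
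$$\pi(z)\in X\smallsetminus Y,\qquad \omega=z\wedge v_1\wedge\dots\wedge v_{\rho-1}\ne0\quad\text{for some } v_i\in\widehat V_z .$$
The positivity hypothesis is used only through the next lemma.

**2.2. Lemma.** *If $p<\rho\le\operatorname{rank}V+1$, there are integers $b,\nu>0$ and regular functions $\tau$ on $\Gamma_\rho$, without common zero, each satisfying*
$$|\tau(z,\omega)|\le C\,\|\omega\|^b\,\|z\|^{-\rho b-\nu}.$$

*Proof.* The vectors $d\pi_z(v_i)$ span a subbundle $\Pi$ of rank $\rho-1\ge p$ in the pull-back of $V$ to $\Gamma_\rho$. Their exterior product $\omega_\Pi$ depends only on $(z,\omega)$. It trivializes $\det\Pi$, and its Fubini-Study norm is $\|\omega\|/\|z\|^\rho$. Likewise, $z$ trivializes $\mathcal O(-1)$.

The bundle $E=S^m(\Lambda^p\Pi^*)\otimes\mathcal O(-1)$ has rank $\nu>0$, and
$$\det E=(\det\Pi^*)^{\otimes b}\otimes\mathcal O(-\nu),\qquad b=mp\nu/(\rho-1).$$
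The global sections given by the hypothesis are algebraic and bounded, and their restrictions generate $E$. We obtain the functions $\tau$ by evaluating exterior products of $\nu$ such sections on $\omega_\Pi^{\otimes b}\otimes z^{\otimes\nu}$. $\square$

## 3. Differential field of a family of entire curves

A *family* is any set of entire curves tangent to $V$ and not contained in $Y$. Each such curve can be written $f=\pi\circ\widehat f$, with $\widehat f:\mathbb C\to\mathbb C^N\smallsetminus\{0\}$ holomorphic. The *representatives* of $f$ are the maps
$$F=e^\varphi\cdot(\widehat f\circ\psi),\qquad\varphi,\psi\text{ entire},\quad\psi\text{ nonconstant}.$$
Let $R=\mathbb C[z,z',z'',\dots]$ be the ring of differential polynomials in $z=(z_1,\dots,z_N)$. Let $I(f)\subset R$ be the differential ideal of those that vanish identically on all representatives of $f$.

The ideal $I(f)$ is prime. Indeed, the value of $P\in R$ on the jet of $F$ at $0$ is an entire function of finitely many Taylor coefficients of $\varphi$ and $\psi$. Since representatives are stable under translation of the variable, $P\in I(f)$ exactly when this function is zero.

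For a family $\mathcal E$, the differential ideal $I(\mathcal E)=\bigcap_{f\in\mathcal E}I(f)$ is therefore radical. We call $\mathcal E$ *irreducible* if $I(\mathcal E)$ is prime, and we fix such a family until the end of Lemma 6.2.

Let $J_L\subset\mathbb C^{N(L+1)}$ be the Zariski closure of the set of $L$-jets of representatives of the curves of $\mathcal E$. Its points are written $\mathbf z=(z,z',\dots,z^{(L)})$. It is an irreducible variety, and its function field $K_L$ is the subfield of the differential field $K=\operatorname{Frac}(R/I(\mathcal E))$ generated by $z,\dots,z^{(L)}$. A property holds *generically* if it holds on a nonempty Zariski open set.

If $B$ is a linear subspace of a $\mathbb C$-algebra, $B^s$ denotes the span of the products of $s$ elements of $B$. The following lemma is a version of the usual normal form of a prime differential ideal (cf. [Rit50]).

**3.1. Lemma.** *There are integers $k\geq1$ and $\rho$, a splitting $z=(x,y)$ into $\rho$ and $c=N-\rho$ coordinates, a $c\times\rho$ matrix $M$ over $K_k$, and a finite dimensional $\mathbb C$-subspace $B\subset K_k$ containing $1$, with the following properties.*

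(a) *The components of $x^{(k+1)},x^{(k+2)},\dots$ are algebraically independent over $K_k$, and $\dim J_L=\rho L+O(1)$.*

(b) *For $s\ge1$, we have $y^{(k+s)}=\Phi_s(x^{(k+1)},\dots,x^{(k+s)})$, where*
$$\Phi_s(x_1,\dots,x_s)=Mx_s+(\text{a polynomial in }x_1,\dots,x_{s-1}).$$
*The coefficients of $\Phi_s$ lie in $B^s$. If each vector variable $x_j$ is given weight $j$, then $\Phi_s$ has weight at most $s$.*

(c) *Let $\omega$ be the exterior product of the columns of $\binom{\mathrm{Id}}{M}$. Then $(z,\omega)\in\Gamma_\rho$ generically on $J_k$. In particular, $1\le\rho\le\operatorname{rank}V+1$ and $c\ge1$.*

*Proof.* (a) Choose $k\geq 1$ for which $\rho=\operatorname{trdeg}(K_k/K_{k-1})$ is minimal, and order the coordinates so that $x^{(k)}$ is a transcendence basis. Differentiating the minimal polynomial of $g\in K_k$ over $K_{k-1}(x^{(k)})$ gives
$$g'\in K_k+\sum_{1\le i\le\rho}K_k\,z_i^{(k+1)}.\tag{3.2}$$
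Hence $K_{k+s}=K_k(x^{(k+1)},\dots,x^{(k+s)})$. By minimality of $\rho$, this field has transcendence degree at least $s\rho$ over $K_k$, which proves (a).

(b) Let $g_1,\dots,g_r$ be the components of $z,\dots,z^{(k)}$. The coefficients of $g_1',\dots,g_r'$ in (3.2) have a common denominator in $\mathbb C[g_1,\dots,g_r]$; let $g_0$ be its inverse. For some $\kappa\ge1$, all of $g_0',\dots,g_r'$ are then affine in $x^{(k+1)}$, with coefficients in the space $B$ of polynomials of degree at most $\kappa$ in $g_0,\dots,g_r$.

Give $x^{(k+j)}$ weight $j$. Differentiating a polynomial in the $g_i$ and the $x^{(k+j)}$ raises its weight by at most $1$, and its degree in the $g_i$ by at most $\kappa-1$. Starting from $y^{(k)}$, we obtain an expression for $y^{(k+s)}$ of weight at most $s$ and degree at most $s\kappa$. If $M$ is the coefficient of $x^{(k+1)}$ in $y^{(k+1)}$, then by induction $x^{(k+s)}$ occurs in $y^{(k+s)}$ only through $Mx^{(k+s)}$.

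(c) Multiplying a representative $F$ by $\exp\big((t-t_0)^{k+1}/(k+1)!\big)$ preserves its $k$-jet at $t_0$ and adds $F(t_0)$ to $F^{(k+1)}(t_0)$. Since $y^{(k+1)}-Mx^{(k+1)}\in K_k$, it follows that $y=Mx$. Thus $z$ lies in the span of the columns.

Over $X\smallsetminus Y$, the bundle $\widehat V$ is cut out by forms $\sum a_i(z)\,dz_i$ with polynomial coefficients. For such a form, $\sum a_i(z)z_i'=0$ in $K$. Differentiating $k$ times gives $\sum a_i(z)z_i^{(k+1)}\in K_k$. By (a) and (b), the form vanishes on the columns, which therefore lie in $\widehat V_z$ generically. $\square$

## 4. A vanishing lemma

For a meromorphic function $g\not\equiv0$ on $\mathbb C$, with Nevanlinna characteristic $T(r,g)$, the lemma on the logarithmic derivative [Hay64, Theorem 3.1] gives
$$\frac1{2\pi}\int_0^{2\pi}\log^+\Big|\frac{g^{(s)}}{g}(re^{i\vartheta})\Big|\,d\vartheta=o(T(r,g))+O(1)\tag{4.1}$$
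as $r\to\infty$ outside a set of finite measure. We deduce a form of the fundamental vanishing theorem of [GGr80], [Dem97] and [SYe97], along the lines of the last paper.

**4.2. Lemma.** *Let $G\in K_L$, $\mu\ge0$ and $\delta>0$. If $|G|\le C\,\|\mathbf z\|^{\mu}\,\|z\|^{-\mu-\delta}$ generically on $J_L$, then $G=0$.*

*Proof.* Otherwise $G$ is regular, has no zero and satisfies the bound on a nonempty Zariski open set $\Omega\subset J_L$. Some representative $F$ has a jet in $\Omega$. For $(t,\beta)\in\mathbb C\times\mathbb C^L$, let $\mathbf z(t,\beta)\in J_L$ be the $L$-jet at $t$ of the representative
$$w\longmapsto\exp\Big(\sum_{1\le s\le L}\beta_s(w-t)^s\Big)F(w).$$
The function $H(t,\beta)=G(\mathbf z(t,\beta))$ is holomorphic off a proper analytic set. By the bound, it is locally bounded and grows at most like $\|\beta\|^{L\mu}$. It therefore extends to a nonzero polynomial in $\beta$ whose coefficients are entire in $t$.

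Let $H_0(t)\not\equiv0$ be the coefficient of a monomial of highest total degree. It is unchanged by translations of $\beta$. By Cauchy's inequality, $|H_0(t)|$ is thus at most the maximum of $|H(t,\cdot)|$ on any closed polydisc of radius $1$.

Suppose that $F_1\not\equiv0$, say, and put $g_i=F_i/F_1$. When $F_1(t)\ne0$, center the polydisc at the $\beta$ for which $\mathbf z(t,\beta)$ is the jet of $w\mapsto F_1(t)F(w)/F_1(w)$. On this polydisc,
$$\|\mathbf z(t,\beta)\|\le C\,|F_1(t)|\sum_{i,s}|g_i^{(s)}(t)|\le C\,\|F(t)\|\sum_{i,s}\Big|\frac{g_i^{(s)}}{g_i}(t)\Big|,$$
where the sums run over $0\le s\le L$ and the $i$ with $g_i\not\equiv0$. Hence
$$\log|H_0|+\delta\log\|F\|\le\mu\sum_{i,s}\log^+|g_i^{(s)}/g_i|+C.$$

Take means over $|t|=r\geq1$. The mean of $\log|H_0|$ is bounded below, by subharmonicity. The mean $T(r)$ of $\log\|F\|$ tends to infinity because $F$ is nonconstant, and $T(r,g_i)\le T(r)+O(1)$. By (4.1), we get $\delta\,T(r)\le o(T(r))$ along a sequence $r\to\infty$, a contradiction. $\square$

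## 5. Construction of an auxiliary polynomial

The next lemma is of Thue-Siegel type. The harmonic sum plays the same role in it as in [GGr80] and [Dem11]. The bound on the number of equations reflects the scarcity of partitions with abnormally few parts, which goes back to Erdős and Lehner [ELe41].

Let $\xi_s=(\xi_{s,1},\dots,\xi_{s,N})$, $s\ge1$, be indeterminates of weight $s$. The word "degree" refers to the usual degree.

**5.1. Lemma.** *Let $\mathcal A$ be a commutative $\mathbb C$-algebra, and $B\subset\mathcal A$ a finite dimensional subspace containing $1$. For each $s\ge1$, let $\Psi_s$ be a polynomial in the $\xi_{j,i}$ with $i<N$, of weight at most $s$ and with coefficients in $B^s$. For every $\varepsilon>0$, there are integers $\ell,a\ge1$ and a nonzero $P\in\mathbb C[\xi_1,\dots,\xi_\ell]$, homogeneous of degree $e\le(N+\varepsilon)a$, such that*
$$P\in(\xi_{1,N}-\Psi_1,\dots,\xi_{\ell,N}-\Psi_\ell)^a\quad\text{in }\mathcal A[\xi_1,\dots,\xi_\ell].$$

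*Proof.* Fix $0<\delta<1$ with $N(1+\delta)/(1-\delta)\le N+\varepsilon$, and an integer $q$ with $q\delta>3\dim B+3$. For $\ell$ large, put
$$w=\ell^3,\qquad\sigma=1+\frac12+\dots+\frac1\ell,\qquad a_0=\frac{w\sigma}{N\ell},\qquad a=\lceil(1-\delta)a_0\rceil .$$
The monomials $\xi^\gamma$ of weight at most $w$ in $\xi_1,\dots,\xi_\ell$ correspond to the lattice points of the simplex
$$\Delta=\Big\{\gamma\in\mathbb R_{\ge0}^{N\ell}\ ;\ \sum_{s,i}s\,\gamma_{s,i}\le w\Big\},$$
whose volume we denote by $|\Delta|$.

*1st step: counting the unknowns.* The barycenter of $\Delta$ has coordinates $w/(s(N\ell+1))$, so the mean of $|\gamma|=\sum\gamma_{s,i}$ on $\Delta$ is less than $Na_0$. By Markov's inequality, the part of $\Delta$ where $|\gamma|\le(1+\delta)Na_0$ has volume at least $\delta|\Delta|/2$. This part is stable under rounding down the coordinates, so it contains at least that many lattice points.

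All degrees lie between $0$ and $w$. Hence, for some $e\le(1+\delta)Na_0\le(N+\varepsilon)a$, there are at least
$$\frac{\delta\,|\Delta|}{2(w+1)}\ge\frac\delta4\,\ell^{-3}\,|\Delta|\tag{5.2}$$
monomials of degree $e$ and weight at most $w$. We look for $P$ in their span.

*2nd step: counting the equations.* The automorphism $\xi_{s,N}\mapsto\xi_{s,N}+\Psi_s$ turns $P$ into a polynomial of weight at most $w$ with coefficients in $B^w$. The required condition is that the coefficient of $\xi^\gamma$ in this polynomial vanish whenever $\sum_s\gamma_{s,N}<a$.

For these lattice points $\gamma\in\Delta$, the disjoint cubes $\gamma+[0,1)^{N\ell}$ lie in the simplex of $\mathbb R_{\ge0}^{N\ell}$ defined by
$$\sum_{s,i}s\,\gamma_{s,i}+q\sum_s\gamma_{s,N}\le w+q(1-\delta)a_0+(N+q)\ell^2 .$$
Their number is at most its volume, which is
$$|\Delta|\,\Big(1+\frac{q(1-\delta)\sigma}{N\ell}+\frac{N+q}{\ell}\Big)^{N\ell}\prod_{s=1}^{\ell}\frac s{s+q}\ \le\ |\Delta|\,\exp\big(q(1-\delta)\sigma+N(N+q)\big)\,\frac{q!}{\ell^{q}}.$$
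Since $\sigma\le1+\log\ell$, this is at most $C\ell^{-q\delta}|\Delta|$, with $C$ independent of $\ell$.

Each of these $\gamma$ imposes at most $\dim B^w\le(w+1)^{\dim B}$ linear equations over $\mathbb C$. The total is at most $C\ell^{\,3\dim B-q\delta}|\Delta|$, which is smaller than (5.2) for $\ell$ large. So there is a nonzero solution $P$. $\square$

We now apply this to the multivector $\omega$ of Lemma 3.1. The resulting estimate holds without any positivity assumption.

**5.3. Main estimate.** *For every $\varepsilon>0$, there are integers $L\geq k$, $a\ge1$ and $0\le d\le(\rho+\varepsilon)a$, and a nonzero $h\in K_L$, such that*
$$|h|\,\|\omega\|^a\le C\,\|\mathbf z\|^d\quad\text{generically on }J_L.$$

*Proof. 1st step: choice of the polynomial.* Split the indeterminates as $\xi_s=(x_s,y_s)$, and consider the column vectors
$$u_s=y_s-\Phi_s(x_1,\dots,x_s).$$
Let $\theta=(\theta_1,\dots,\theta_{c-1},1)$ be a row vector, where the $\theta_i$ are new indeterminates. Then $\theta u_s$ has the form $\xi_{s,N}-\Psi_s$ required in Lemma 5.1, for the algebra $K_k[\theta]$ and the subspace $B+\sum\theta_iB$. We get a nonzero $P\in\mathbb C[\xi_1,\dots,\xi_\ell]$, homogeneous of degree $e\le(N+\varepsilon)a$, with
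$$P\in(\theta u_1,\dots,\theta u_\ell)^a.\tag{5.4}$$
The $(x_s,u_s)$ form a system of polynomial coordinates over $K_k$, so we can write $P=\sum_\beta P_\beta(x)\,u^\beta$ with $P_\beta\in K_k[x_1,\dots,x_\ell]$.

*2nd step: leading form at the generic jet.* Put $L=k+\ell$ and $\bar\xi_s=(\bar x_s,\bar y_s)=z^{(k+s)}\in K_L^N$. By Lemma 3.1 (a), $P_\beta(\bar x)\ne0$ whenever $P_\beta\ne0$. Give the components of $u_s$ the *order* $\ell+1-s$. Take the part of lowest order of $\sum P_\beta(\bar x)u^\beta$, and let $Q\in K_L[u]$ be a nonzero homogeneous component of it, of degree $j$. The generators in (5.4) are homogeneous for both order and degree in $u$. Hence
$$Q\in(\theta u_1,\dots,\theta u_\ell)^a\quad\text{in }K_L[\theta,u].\tag{5.5}$$

We view $u$ as a $c\times\ell$ matrix. Let $\zeta=(\zeta_1,\dots,\zeta_\ell)$ be an $N\times\ell$ matrix of indeterminates, with $\zeta_s$ of order $\ell+1-s$, and let $\lambda=(-M,\mathrm{Id})$. When $\xi=\bar\xi+\zeta$, Lemma 3.1 (b) gives
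$$u_s=\lambda\zeta_s+(\text{a polynomial in }\zeta_1,\dots,\zeta_{s-1}\text{ without constant term}).$$
So the part of lowest order of $u_s$ is $\lambda\zeta_s$, while that of a nonzero $P_\beta$ is $P_\beta(\bar x)$. It follows that $Q(\lambda\zeta)$ is the component of degree $j$ in the part of lowest order of $P(\bar\xi+\zeta)$. It is nonzero because $\lambda$ is surjective.

By Taylor's formula, the coefficients of $Q(\lambda\zeta)$ are therefore homogeneous polynomials in $\bar\xi$, *with complex coefficients*, of degree $d=e-j\geq0$.

*3rd step: extraction of a determinant.* Choose a complex $c\times\ell$ matrix $u^0$ with $Q(u^0)\ne0$, and let $U$ be a $c\times c$ matrix of indeterminates. The polynomial $Q(Uu^0)$ is nonzero and homogeneous of degree $j$.

Specialize $\theta$ in (5.5) over an algebraic closure of $K_L$. We see that $Q(Uu^0)$ vanishes with multiplicity at least $a$ at every matrix $U$ whose last row is a linear combination of the others. These matrices fill a dense open subset of the irreducible hypersurface $\det U=0$. Thus
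$$Q(Uu^0)=(\det U)^a\,Q_1(U),\qquad 0\ne Q_1\in K_L[U].$$
In particular $j\ge ca$, so $d\le(N+\varepsilon-c)a=(\rho+\varepsilon)a$.

Finally, substitute $U=\lambda\eta$, where $\eta$ is an $N\times c$ matrix of indeterminates:
$$Q(\lambda\eta u^0)=\det(\lambda\eta)^a\,Q_1(\lambda\eta).\tag{5.6}$$
Let $h\in K_L$ be a nonzero coefficient of $Q_1(\lambda\eta)$. Evaluate (5.6) at a point of $J_L$ where all the coefficients are regular. By the second step, the coefficients on the left are bounded by $C\|\mathbf z\|^d$. Since $\det(\lambda\eta)=\omega\wedge\eta_1\wedge\dots\wedge\eta_c$, the coefficients of this polynomial are the coordinates of $\omega$, up to sign.

Complex polynomials $R_0,\dots,R_a$ of bounded degree in a fixed set of variables satisfy $\prod\|R_i\|\le C\|\prod R_i\|$, by compactness of the unit spheres. Applied to (5.6), this gives $|h|\,\|\omega\|^a\le C\|\mathbf z\|^d$. $\square$

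## 6. Induced directed structures and proof of the theorems

**6.1. Proposition.** *For every irreducible family, we have $\rho\le p$.*

*Proof.* Suppose that $\rho>p$. By Lemmas 2.2 and 3.1 (c), one of the functions $\tau(z,\omega)$ defines a nonzero element of $K_k$. Apply the estimate 5.3 with $\varepsilon<\nu/b$. The nonzero element $G=h^b\,\tau(z,\omega)^a$ of $K_L$ satisfies, generically,
$$|G|\le C\,\big(|h|\,\|\omega\|^a\big)^b\,\|z\|^{-a(\rho b+\nu)}\le C\,\|\mathbf z\|^{db}\,\|z\|^{-a(\rho b+\nu)}.$$
Since $db<a(\rho b+\nu)$, this contradicts Lemma 4.2. $\square$

It remains to express this bound in terms of the Semple tower.

**6.2. Lemma.** *Let $\mathcal E$ be an irreducible family. For $L\ge1$, the Zariski closure $Z_L\subset X_L$ of $\bigcup_{f\in\mathcal E}f_{[L]}(\mathbb C)$ is irreducible and depends only on $I(\mathcal E)$. For some $L$, its induced directed structure has rank at most $p-1$.*

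*Proof.* Let $J_L'\subset J_L$ be the nonempty open set where $z\wedge z'\ne0$. The lifting $F\mapsto(\pi\circ F)_{[L]}$ defines a morphism from $J_L'$ to the $L$-th Semple bundle of $\mathbb P^{N-1}$, and $Z_L$ is the closure of its image. This proves the first assertion.

Consider the substitutions $F\mapsto g\cdot(F\circ\psi)$ modulo $t^{L+1}$, where $g(0)\ne0$, $\psi(0)=0$ and $\psi'(0)\ne0$. They form a group of dimension $2L+1$, which acts freely on $J_L'$ and preserves the fibers of our morphism. By Lemma 3.1 (a) and Proposition 6.1,
$$\dim Z_L\le\dim J_L-(2L+1)\le(p-2)L+O(1).$$
Hence $\dim Z_L-\dim Z_{L-1}\le p-2$ for some $L\geq2$.

The projection $Z_L\to Z_{L-1}$ is surjective. By generic smoothness, $T_{Z_L}\cap T_{X_L/X_{L-1}}$ then has generic rank at most $p-2$. As $T_{X_L/X_{L-1}}$ has corank $1$ in $V_L$, the lemma follows. $\square$

**6.3. Proof of Theorem 1.3.** The Ritt-Raudenbush theorem ([Rit50], [Kap57, Chapter VII]) states that the radical differential ideals of $R$ satisfy the ascending chain condition.

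Call a family *good* if its curves are carried by finitely many induced directed subvarieties of rank at most $p-1$, possibly at different levels of the tower. The empty family is good. Suppose that some family is not good, and choose such a family $\mathcal E$ with $I(\mathcal E)$ maximal.

Then $\mathcal E$ is irreducible. Indeed, suppose that $P_1P_2\in I(\mathcal E)$ with $P_1,P_2\notin I(\mathcal E)$. Since each $I(f)$ is prime, $\mathcal E$ is the union of the two families $\{f\in\mathcal E\,;\,P_i\in I(f)\}$. Both have strictly larger ideals, so both are good, and so is $\mathcal E$, which is absurd.

Take $L$ as in Lemma 6.2. The curves of $\mathcal E$ not carried by $Z_L$ have their liftings in the proper closed subset $Z_L\smallsetminus Z_L'$. As $Z_L$ is determined by $I(\mathcal E)$, these curves form a family with a strictly larger ideal, hence a good family. So $\mathcal E$ is good, a contradiction.

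Thus the family of all entire curves tangent to $V$ and not contained in $Y$ is good. A structure of rank $0$ carries no entire curve, which settles the case $p=1$.

Finally, we bring all the subvarieties to the same level. If $(Z,W)\subset(X_k,V_k)$ carries $f$, then $f_{[k+1]}(\mathbb C)$ meets the smooth variety $P(W_{|Z'})\subset X_{k+1}$ and lies in its closure. On $P(W_{|Z'})$, the induced structure is the first Semple lift of $(Z',W_{|Z'})$, hence a subbundle of the same rank as $W$. We may therefore replace $Z$ by this closure, and repeat as often as needed. $\square$

**6.4. Proof of Theorem 1.2.** Apply Theorem 1.3 with $V=T_X$ and $p=2$, and discard the structures of rank $0$. Each remaining $W_\alpha$ defines a rank $1$ foliation $\mathcal F_\alpha$, regular on $Z_\alpha'$.

If $Z_\alpha$ carries $f$, then $f_{[k]}^{-1}(Z_\alpha')$ is the complement of a closed discrete set in $\mathbb C$. It is connected, so it is mapped into a single leaf. This leaf is parabolic, that is, it has no Green function. Otherwise, pulling back the negative of a Green function and extending across the discrete set would give a nonconstant negative subharmonic function on $\mathbb C$.

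A leaf is determined by any one of its points. The leaves that occur are thus parametrized by a subset of the finite dimensional variety $\coprod Z'_\alpha$. $\square$

**6.5. Remark.** The following example, which is not needed above, shows that curves contained in $\operatorname{Sing}V$ must be excluded even when ${}^b\Lambda^pV^*$ is ample.

Let $X=S\times\Sigma$, where $S$ is an abelian surface and $\Sigma$ is a fourfold with ample cotangent bundle. Two general sections of a very ample line bundle $L_1$ on $\Sigma$ define a section $v_1$ of $T_S\otimes L_1$ on $X$. Let $v_2$ be a general section of $T_\Sigma\otimes L_2$, with $L_2$ sufficiently ample on $X$. The zero schemes of $v_1$ and $v_2$, with ideals $\mathcal I_1$ and $\mathcal I_2$, are smooth and transverse. Hence
$$V=\{(w_1,w_2)\in T_S\oplus T_\Sigma\ ;\ w_1\wedge v_1=0,\ w_2\wedge v_2=0\}$$
is irreducible of rank $2$, and ${}^b\Lambda^2V^*=L_1\otimes L_2\otimes\mathcal I_1\mathcal I_2$.

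The blow-up of $\mathcal I_2$ is the subvariety $\{w_2\wedge v_2=0\}$ of $S\times P(T_\Sigma)$. It is finite over $P(T_\Sigma)$, because eight distinct points in a common fiber depend on $16+7$ parameters and impose $24$ conditions on $v_2$. So the quotient $L_2\otimes\mathcal I_2$ of the pull-back of $T_\Sigma^*$ is ample. Since $L_1\otimes\mathcal I_1$ is globally generated, ${}^b\Lambda^2V^*$ is ample as well.

However, every fiber $S\times\{\mathrm{pt}\}$ on which $v_1$ vanishes is tangent to $V$. Its entire curves have arbitrary jets in $S$, so they do not form a finite dimensional family up to reparametrization.
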